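# Cutoff in $f$-divergence: the exact range of Peres' criterion and a complete classification under doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Choi sorted the commonly used divergences into four types, within which cutoff is equivalent. We determine every implication between cutoffs in $f$-divergences, for all $f$ satisfying a doubling condition. The answer is the same for reversible, normal and uniformly sectorial chains, and there is a continuum of types. We also determine exactly when Peres' product condition characterizes cutoff. For $f(x)\asymp x\exp((\log x)^\beta)$, it does so if and only if $\beta>1/2$. For unrestricted chains, $f$-cutoff implies $g$-cutoff if and only if $f$ and $g$ have the same order of growth. In particular, $L^p$ cutoff then depends on $p$.

## 1. Introduction

### Setting

A *chain* is an irreducible continuous-time Markov chain on a finite set with at least two points. It has generator $L$, semigroup $P_t$, stationary law $\pi$ and densities $h_t^z=P_t(z,\cdot)/\pi$. Write $\Pi v=\pi[v]$ and $\mathcal E(u,v)=\langle u,-Lv\rangle_\pi$. The spectral gap is $\lambda=\min_v\mathcal E(v,v)/\mathrm{Var}_\pi(v)$, so $\|P_t-\Pi\|\le e^{-\lambda t}$. Unmarked norms are those of $L^2(\pi)$.

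Let $\mathcal F$ be the set of continuous convex $f:[0,\infty)\to[0,\infty)$ that vanish exactly at $1$ and satisfy $f(2x)=O(f(x))$ as $x\to\infty$. For a probability density $h$, put $D_f(h)=\pi[f(h)]$. Adding a multiple of $x-1$ to $f$ does not change $D_f$. Thus $\mathcal F$ covers total variation (TV), Hellinger, Jensen–Shannon, Kullback–Leibler (KL) and all $\alpha$-divergences with $\alpha>0$. Up to monotone transformations, it also covers $L^p$ distances and Rényi divergences of finite order.

Set
$$d_f(t)=\max_zD_f(h_t^z),\qquad t_f(\eta)=\inf\{t:d_f(t)\le\eta\},\qquad M_f=f(0)+\lim_{x\to\infty}\frac{f(x)}x .$$
The function $d_f$ is continuous, is nonincreasing, and tends to $0$. A sequence of chains has *$f$-cutoff* if there are $t_n>0$ with
$$d_f(ct_n)\to M_f\quad(0<c<1),\qquad d_f(ct_n)\to0\quad(c>1).$$
We usually omit the index $n$. This is the definition of [3, 9] when $\min\pi_n\to0$, since then $d_f(0)\to M_f$. Peres' *product condition* is $\lambda\,t_f(\eta)\to\infty$.

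### Previous results

Chen and Saloff-Coste [3] proved that, for reversible chains and $1<p\le\infty$, $L^p$ cutoff is equivalent to the product condition and does not depend on $p$. Examples of Aldous and Pak [3, §6] show that the criterion fails for TV.

The most complete classification I know of is that of Wang and Choi [9].

- Their $L^2$-type contains the Rényi and $\alpha$-divergences of order above $1$, and all $f\asymp|x-1|^p+|x-1|^q$ with $1<p\le q$.
- They extend the $L^p$ and Rényi equivalences of finite order to normal chains and to small perturbations of reversible chains. Their perturbation hypothesis implies $\|(L-L^*)/2\|<\lambda/2$.
- Their TV-type contains the standard bounded $f$-divergences. For Hellinger distance, see also [2].
- They show by examples that KL belongs to neither type.

Their fourth type is separation, which is not an $f$-divergence. It differs from TV by [5].

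Choi and Patie [4] treat certain chains similar to reversible ones. Basu, Hermon and Peres [1], and recently Pedrotti and Salez [7], give criteria for TV cutoff. These works do not decide which $f$ obey Peres' criterion, or when cutoff in one general $f$-divergence implies cutoff in another.

### New results

Call a sequence of chains *admissible* if, for some fixed $K$, each chain is either normal ($LL^*=L^*L$) or satisfies the sector condition
$$|\mathcal E(u,v)|\le K\,\mathcal E(u,u)^{1/2}\mathcal E(v,v)^{1/2}\qquad\text{for all real }u,v.$$
Reversible chains have $K=1$, and the perturbed chains of [9] have $K=3/2$.

Define the *growth factor*
$$\ell_f(x)=2+f(x)/x\quad(x\ge1),\qquad \ell_f(x)=2\quad(0\le x\le1).$$
It is continuous and nondecreasing. By doubling, there is $\kappa\ge1$ such that
$$\ell_f(Rx)\le\kappa R^\kappa\ell_f(x)\qquad(R\ge1,\ x\ge0).\tag{1}$$
Call $f$ *linear* if $\ell_f$ is bounded, and *superlinear* otherwise. Call $f$ **steep** if
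$$\lim_{x\to\infty}\frac{\ell_f\big(x\,\ell_f(x)^\delta\big)}{\ell_f(x)}=\infty\qquad\text{for every }\delta>0.$$
Steep functions are superlinear. From now on, asymptotic comparisons of functions refer to $x\to\infty$.

**Theorem 1 (Peres' criterion).** For $f\in\mathcal F$, the following are equivalent.

1. $f$ is steep.
2. For every admissible sequence and every $\eta\in(0,M_f)$, $f$-cutoff holds if and only if $\lambda t_f(\eta)\to\infty$.
3. Every reversible sequence with $\lambda t_f(\eta)\to\infty$ for all $\eta\in(0,M_f)$ has $f$-cutoff.

Given $g\in\mathcal F$, write $\sigma_\delta(x)=x\,\ell_g(x)^\delta$. This is an increasing homeomorphism of $[0,\infty)$.

**Theorem 2 (classification).** For $f,g\in\mathcal F$, the following are equivalent.

1. Every admissible sequence with $f$-cutoff has $g$-cutoff.
2. Every reversible sequence with $f$-cutoff has $g$-cutoff.
3. At least one of (A) and (B) holds:

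   **(A)** $g$ is steep and $\log\ell_f=O(\log\ell_g)$.

   **(B)** For every $\delta>0$, both of the following hold:
   - **(B1)** $\ell_f(x)=O(\ell_g(\sigma_\delta(x)))$.
   - **(B2)** If $x_n\to\infty$ and $\ell_g(\sigma_\delta(x_n))=O(\ell_g(x_n))$, then $\ell_g(x_n)=O(\ell_f(\sigma_\delta(x_n)))$.

**Theorem 3 (unrestricted chains).** For $f,g\in\mathcal F$, every sequence of chains with $f$-cutoff has $g$-cutoff if and only if $\ell_f\asymp\ell_g$.

Thus, for any distinct $p,q\in[1,\infty)$, some sequence has $L^p$ cutoff and no $L^q$ cutoff. The same holds for Rényi orders in $[1,\infty)$. Every chain satisfies the sector condition with some $K$, so by repeating terms we can make the sector constants of these examples diverge arbitrarily slowly. The uniform bound on $K$ in Theorem 2 is therefore sharp.

Write $f\Rightarrow g$ for the relation in Theorem 2. Say that $f$ and $g$ have the same *type* if it holds in both directions.

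**Corollary 4.**

(a) $f$ and $g$ have the same type if and only if one of the following holds: both are steep and $\log\ell_f\asymp\log\ell_g$; or (B1) holds for both $(f,g)$ and $(g,f)$, for all $\delta>0$.

(b) $f$ is of TV-type exactly when $f(x)=O(x)$, and of KL-type exactly when $f(x)\asymp x\log x$. It is of $L^2$-type exactly when
$$\liminf_{x\to\infty}\frac{\log\ell_f(x)}{\log x}>0\qquad\text{and}\qquad\frac{\ell_f(x^{1+\varepsilon})}{\ell_f(x)}\to\infty\quad\text{for all }\varepsilon>0.$$

(c) For $0<\beta\le1$, choose $f_\beta\in\mathcal F$ with $f_\beta(x)\asymp x\exp((\log x)^\beta)$. Peres' criterion holds for $f_\beta$ exactly when $\beta>1/2$. Moreover, $f_\alpha\Rightarrow f_\beta$ exactly when $\alpha=\beta$ or $\beta>\max(\alpha,1/2)$. In particular, there is a continuum of types.

(d) Peres' criterion for $f$ requires $\log\ell_f(x)/\sqrt{\log x}\to\infty$. In particular, it fails for KL.

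We work throughout with finite chains in continuous time, and do not study cutoff windows.

## 2. Preliminaries

Write $\Delta(h)=\frac12\pi|h-1|$ for the TV distance of a density $h$.

**Lemma 5.** Let $f\in\mathcal F$. Let $h$ and $h_n$ be probability densities, possibly on different spaces.

(a) $D_f(h)-f(0)\le\pi[h\ell_f(h)]-2\le D_f(h)$.

(b) For $R\ge2$, $\;D_f(h)\le C_f\,\ell_f(R)\Delta(h)+\pi[h\ell_f(h);h>R]$.

(c) $D_f(h_n)\to0$ if and only if $\Delta(h_n)\to0$ and
$$\lim_{R\to\infty}\limsup_n\pi_n[h_n\ell_f(h_n);h_n>R]=0.$$

(d) If $\Delta(h_n)\to1$, then $D_f(h_n)\to M_f$. If $f$ is linear, then $D_f\le M_f\Delta$.

*Proof.* For (a), note that $\pi[h\ell_f(h)]=2+\pi[f(h);h>1]$.

For (b), convexity gives $f(x)\le f(0)(1-x)$ on $[0,1]$ and $f(x)\le2\ell_f(R)(x-1)$ on $[1,R]$.

The "if" part of (c) follows from (b). For the converse, use $|x-1|\le\eta+C_\eta f(x)$ for every $\eta>0$, and $x\ell_f(x)\le Cf(x)$ for $x\ge2$.

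The second claim of (d) follows from the bound on $[0,1]$ above and from $f(x)\le(M_f-f(0))(x-1)$ for $x\ge1$. For the first, let $A_n=\{h_n>1\}$. Then $\pi_n(A_n)\to0$ and $\pi_n[h_n;A_n]\to1$. Jensen's inequality on $A_n$ and on its complement gives $\liminf D_f(h_n)\ge M_f$. ∎

Consequently, **if $\ell_f\asymp\ell_g$, then $f$-cutoff and $g$-cutoff are equivalent for all sequences.** Indeed, convergence to $0$ is the same for both by (c). Convergence to the maximum is the same by (a) in the superlinear case, and by (d) in the linear case. This proves the "if" part of Theorem 3.

Say that a sequence has an *$f$-plateau* if, along some subsequence, there are $s_n>0$ and $b>1$ with
$$\limsup d_f(s_n)<M_f,\qquad\liminf d_f(bs_n)>0.$$

**Lemma 6.** A sequence has $f$-cutoff if and only if it has no $f$-plateau.

*Proof.* Suppose there is cutoff at $t_n$. The first condition forces $\liminf s_n/t_n\ge1$, and then $d_f(bs_n)\to0$.

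Conversely, $d_{\rm TV}(0)\ge1/2$, so $\inf_nd_f(0)>0$ by Lemma 5(c). Fix a positive $\eta$ below this infimum and choose $t_n>0$ with $d_f(t_n)=\eta$. If either limit in the definition of cutoff fails for some $c$, we obtain a plateau between $t_n$ and $ct_n$. ∎

Admissibility enters only through the next lemma. Part (a) is the classical logarithmic convexity of analytic semigroups.

**Lemma 7.** Consider an admissible sequence.

(a) For each $\varepsilon>0$ there is $\theta=\theta(\varepsilon,K)\in(0,1)$ such that, for all $t$ and $v$,
$$\|P_{\varepsilon t}v\|\le\|v\|^{1-\theta}\|P_tv\|^\theta .$$

(b) If $d_{\rm TV}(t_n)\to0$, then $\lambda_nt_n\to\infty$.

*Proof.* (a) Since $P_t$ is a contraction, we may assume $\varepsilon<1$, and we may always decrease $\theta$. For normal chains, the spectral theorem and Hölder's inequality give $\theta=\varepsilon$.

Under the sector condition, every complex $w$ satisfies
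$$|\mathrm{Im}\langle-Lw,w\rangle|\le K\,\mathrm{Re}\langle-Lw,w\rangle .$$
Hence $\|e^{\zeta L}\|\le1$ on the closed sector $\Sigma=\{|\arg\zeta|\le\arctan(1/K)\}$. For $v\neq0$, the subharmonic function $\zeta\mapsto\log\|e^{\zeta tL}v\|$ is at most $\log\|v\|$ on $\Sigma$, and at most $\log\|P_tv\|$ on $1+\Sigma$.

Consider the polygon
$$\Omega=\{\zeta\in\operatorname{int}\Sigma:\mathrm{Re}\,\zeta<2\}\setminus(1+\Sigma).$$
The value of our function at $\varepsilon\in\Omega$ is at most its boundary average under harmonic measure [8, §4.3]. So we may take $\theta$ to be the harmonic measure of $\partial\Omega\cap(1+\Sigma)$ seen from $\varepsilon$.

(b) Interpolation between $L^1$ and $L^\infty$ gives $\|P_t-\Pi\|^2\le4d_{\rm TV}(t)$. For normal chains the left side equals $e^{-2\lambda t}$, which proves the claim.

For sectorial chains, fix $\varepsilon>0$. By (a), $\|P_{\varepsilon t_n}-\Pi\|\le1/2$ for large $n$, so $\int_0^\infty\|P_t-\Pi\|\,dt\le2\varepsilon t_n$. Take a centered unit vector $v$ with $\mathcal E(v,v)=\lambda$, and put $w=\int_0^\infty P_tv\,dt$. Then $-Lw=v$, and
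$$1=\mathcal E(v,w)^2\le K^2\lambda\,\mathcal E(w,w)=K^2\lambda\langle w,v\rangle\le2K^2\varepsilon\lambda t_n .$$
Since $\varepsilon$ is arbitrary, $\lambda t_n\to\infty$. ∎

## 3. Tail estimates and the positive results

Fix a starting state and let $(X_t)$ be the chain. We study the random variable $h_t(X_t)$, for which
$$\mathbb E\,\ell_g(h_t(X_t))=\pi[h_t\ell_g(h_t)].$$
If $d_g(s)\le M$, then Lemma 5(a) and Markov's inequality give, for every starting state,
$$\mathbb P(h_t(X_t)>x)\le\frac{M'}{\ell_g(x)}\qquad(t\ge s,\ x>0),\qquad M':=M+2.\tag{2}$$

The first lemma holds for all chains. It is in the spirit of the submultiplicativity of escape probabilities used by Hermon and Peres [6].

**Lemma 8.** Suppose $\ell_f\le\ell_g^{\,j}$ for an integer $j$. If $d_g(s)\le M$, then $d_f(2js)\le C(f,g,j,M)$.

*Proof.* Fix $x>0$ and let $q=\max_z\pi[(h_s^z-x)_+]$. Then $q\le\min(1,M'/\ell_g(x))$. We claim that
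$$h_{ks}\le kx+r_k\quad\text{for some }r_k\ge0\text{ with }\pi[r_k]\le q^k.$$
This is clear for $k=1$. For the induction step,
$$h_{(k+1)s}\le kx+\sum_z\pi(z)r_k(z)h_s^z\le(k+1)x+\sum_z\pi(z)r_k(z)(h_s^z-x)_+ .$$

It follows that $\pi[h_{ks};h_{ks}>2kx]\le2q^k$. Take $k=2j$ and $V=h_{ks}(X_{ks})$. By (1), $\mathbb P(V>x)\le C\ell_g(x)^{-2j}\le C\ell_f(x)^{-2}$. Therefore
$$\mathbb E\,\ell_f(V)=2+\int_1^\infty\mathbb P(V>x)\,d\ell_f(x)\le2+C/2 .$$
Now apply Lemma 5(a). ∎

The next lemma is the source of the steepness condition. Roughly, once $d_g$ is bounded, any fixed proportion of extra time divides densities of size $x$ by a power of $\ell_g(x)$.

**Lemma 9.** Consider an admissible sequence and fix $b>1$. There is $\delta=\delta(b,K)>0$ with the following property. Suppose $d_g(s)\le M$, and put $U=h_s(X_s)$ and $V=h_{bs}(X_{bs})$. Then, for every starting state and all $x\ge1$,
$$\mathbb P(V>x)\le2\,\mathbb P(U>\sigma_\delta(x))+C\ell_g(x)^{-1-\delta/2},\tag{3}$$
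where $C=C(g,M,b,K)$. Consequently, with $W=\sigma_\delta^{-1}(U)$ and $R\ge1$,
$$\mathbb E[\ell_g(V);V>R]\le2\,\mathbb E[\ell_g(W);W>R]+C'\ell_g(R)^{-\delta/2}.\tag{4}$$

*Proof.* Write $\ell=\ell_g(x)$ and $A=\{h_{bs}>x\}$. By (2), $\pi(A)\le M'/(x\ell)$. Applying (2) from an arbitrary state $w$ gives
$$P_s(w,A)\le x\pi(A)+M'/\ell\le2M'/\ell .$$
Thus $\|P_s1_A\|^2\le(2M'/\ell)\,\pi(A)$. Apply Lemma 7(a) with $\varepsilon=b-1$, and put $\delta=\theta/2$. We get
$$\|P_{(b-1)s}1_A\|^2\le(2M'/\ell)^{2\delta}\,\pi(A)\le Cx^{-1}\ell^{-1-2\delta}.\tag{5}$$

Now $\mathbb P(V>x)=\langle h_s,P_{(b-1)s}1_A\rangle$. Split this inner product into three parts.

- The set $\{h_s\le x/2\}$ contributes at most $x\pi(A)/2\le\mathbb P(V>x)/2$.
- The set $\{h_s>x\ell^\delta\}$ contributes at most $\mathbb P(U>\sigma_\delta(x))$.
- On the remaining set $E$, (1) and (2) give $\|h_s1_E\|^2\le x\ell^\delta\,\mathbb P(U>x/2)\le Cx\ell^{\delta-1}$. By (5) and Cauchy–Schwarz, $E$ contributes at most $C\ell^{-1-\delta/2}$.

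This proves (3). To obtain (4), insert (3) into the identity
$$\mathbb E[\ell_g(V);V>R]=\ell_g(R)\,\mathbb P(V>R)+\int_R^\infty\mathbb P(V>x)\,d\ell_g(x),$$
and use the same identity for $W$. ∎

**Proposition 10.** Let $g$ be superlinear. Suppose an admissible sequence satisfies $d_g(s_n)\le M$ and $\lambda_ns_n\to\infty$. Then $d_{\rm TV}(bs_n)\to0$ for all $b>1$. If $g$ is steep, then also $d_g(bs_n)\to0$.

*Proof.* We have $h_{bs}-1=(P^*_{(b-1)s}-\Pi)h_s$. Splitting $h_s$ at height $R$ and using (2) gives
$$\|h_{bs}-1\|_1\le Re^{-\lambda(b-1)s}+2M'/\ell_g(R).$$
Let $n\to\infty$ and then $R\to\infty$. This proves the first claim.

If $g$ is steep, then
$$\mathbb E[\ell_g(W);W>R]\le M'\sup_{x>R}\frac{\ell_g(x)}{\ell_g(\sigma_\delta(x))}\longrightarrow0\qquad(R\to\infty),$$
uniformly in $n$ and in the starting state. The second claim follows from (4) and Lemma 5(c). ∎

### Proof of Theorem 1, (1)⇒(2)

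If there is cutoff at $t_n$, then $t_f(\eta)\sim t_n$ and $d_{\rm TV}(2t_n)\to0$. Lemma 7(b) gives the product condition.

Conversely, put $t_n=t_f(\eta)$ and assume $\lambda_nt_n\to\infty$. Then $d_f(t_n)=\eta$ for large $n$. By Proposition 10, $d_f(ct_n)\to0$ for $c>1$. Suppose $d_f(ct_n)$ were bounded along a subsequence for some $c<1$. The same proposition would give $d_f(t_n)\to0$ along it, a contradiction. ∎

### Proof of Theorem 2, (3)⇒(1)

Both (A) and (B1) imply $\ell_f\le\ell_g^{\,j}$ for some integer $j$; for (B1), use (1). If $g$ is linear, then so is $f$, and we are done because $\ell_f\asymp\ell_g$. So assume $g$ is superlinear.

Suppose an admissible sequence has $f$-cutoff and a $g$-plateau. Pass to a subsequence and rescale time so that, for some $b>1$,
$$d_g(1)\le M,\qquad\liminf d_g(b)>0.\tag{6}$$

We have $\limsup d_f(2j)<M_f$. For superlinear $f$ this is Lemma 8. For linear $f$ it follows from Lemma 5(d), which first gives $\limsup d_{\rm TV}(1)<1$.

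There is no $f$-plateau, so $d_f(4j)\to0$. Lemmas 5(c) and 7(b) give $\lambda_n\to\infty$. If (A) holds, Proposition 10 contradicts (6). So assume (B). Proposition 10 still gives
$$d_{\rm TV}(t)\to0\qquad(t>1).\tag{7}$$

*Step 1: $d_f(t)\to0$ for all $t>1$.* For linear $f$, this follows from (7). For superlinear $f$, it suffices to prove $d_f(a)=O(1)$ for every $a>1$, because there is no $f$-plateau.

Apply Lemma 9 between the times $1$ and $a$. Integrating (3) against $d\ell_f$ gives
$$\mathbb E\,\ell_f(V)\le2+2\,\mathbb E\,\ell_f(W)+C\int_1^\infty\ell_g^{-1-\delta/2}\,d\ell_f .$$
By (B1), $\ell_f(W)\le C\ell_g(U)$, so $\mathbb E\,\ell_f(W)$ is bounded. By (1) and (B1) with a smaller exponent, $\ell_f\le C\ell_g^{1+\delta/4}$. The integrand is therefore at most $C\ell_f^{-\gamma}$ for some $\gamma>1$, and the integral is finite. Lemma 5(a) gives $d_f(a)=O(1)$.

*Step 2: $d_g(b)\to0$.* Fix $a\in(1,b)$ and apply Lemma 9 between the times $a$ and $b$, with new $\delta,U,V,W$. For each $\eta>0$ there is $C_\eta$ such that
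$$\ell_g(x)\le\eta\,\ell_g(\sigma_\delta(x))+C_\eta\,\ell_f(\sigma_\delta(x))\qquad(x\ge0).$$
Otherwise, points $x_k$ violating this with $C_\eta=k$ would tend to infinity and contradict (B2). Since $U\ge W$, we obtain for $R\ge2$
$$\mathbb E[\ell_g(W);W>R]\le\eta M'+C_\eta\,\mathbb E[\ell_f(U);U>2]\le\eta M'+C'_\eta\,d_f(a).$$
By Step 1, the left side tends to $0$ as $n\to\infty$, uniformly in the starting state. Now (4), (7) and Lemma 5(c) give $d_g(b)\to0$. This contradicts (6). ∎

## 4. Constructions

As in Aldous' example, our chains wait for a nearly deterministic time and then enter a slow branch with a prescribed probability. The waiting mechanism must make a negligible contribution to $D_f$ afterwards. We use a hypercube as the clock.

For a law $\mu$, write $D_f(\mu)$ for $D_f(\mu/\pi)$.

**Lemma 11 (delay).** Let $(Q_t)$ be a chain on $S$, let $\mu$ be a law on $S$, and let $0<\eta<T$. Fix finitely many $\varphi\in\mathcal F$ and finitely many times $t>T$. There is a chain, reversible if $Q$ is, such that $d_{\rm TV}(T-\eta)\ge1-\eta$ and, for all these $\varphi$ and $t$,
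$$D_\varphi(\mu Q_{t-T})-\eta\le d_\varphi(t)\le\max\{D_\varphi(\mu Q_{t-T}),\,d^Q_\varphi(t)\}+\eta .$$

*Proof.* *Step 1: a waiting state.* Let $L$ and $\pi$ belong to $Q$. Add a state $*$, at which $L$ makes no jumps. For large $R$, put $\nu(*)=R^{-2}$, and $\nu=(1-R^{-2})\pi$ on $S$. Let $J$ be the generator with jump rates
$$J(*,y)=R\mu(y),\qquad J(y,*)=\frac{\mu(y)}{R\,\nu(y)}\qquad(y\in S).$$
It is reversible for $\nu$. For $s\in[0,T]$ and $y\in S\cup\{*\}$, define
$$\xi_t^{y,s}=\delta_y\,e^{sL}e^{(t-s)(L+J)} .$$

Under $L+J$, jumps into $*$ have rate $O(1/R)$, and jumps out of $*$ have total rate $R$. As $R\to\infty$, it follows that $\xi_t^{y,s}\to Q_t(y,\cdot)$ for $y\in S$, and $\xi_t^{*,s}\to\mu Q_{t-s}$. Both limits are uniform in $s$.

After time $s$, the mass $p$ at $*$ satisfies $p'\le-Rp+O(1/R)$. Hence $\xi_t^{y,s}(*)\le e^{-R(t-T)}+O(R^{-2})$. The density at $*$ is therefore bounded, and $*$ contributes $O(R^{-2})$ to the divergence from $\nu$.

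So the divergences $\nu[\varphi(\xi_t^{y,s}/\nu)]$ converge uniformly in $s$, to $D_\varphi(Q_t(y,\cdot))$ and $D_\varphi(\mu Q_{t-s})$ respectively. The latter is largest at $s=T$. Fix $R$ so that all errors are below $\eta/2$.

*Step 2: the clock.* Let $Z$ move on $\{\pm1\}^N$, with each coordinate resampled uniformly at rate $(\log N)/(2T)$. Write $\bar z=\sum_iz_i$ and
$$G=\{z:|\bar z|\le\sqrt N\log N\}.$$
Let $Y$ move on $S\cup\{*\}$ with generator $L+1_G(Z)J$. The pair $(Z,Y)$ is irreducible, with stationary law $\mathrm{unif}\otimes\nu$. It is reversible if $Q$ is.

For $t>T$, the density $k_t$ of $Z_t$ is a product of factors $1\pm q$, where $q=N^{-t/(2T)}$. For every finite $p\ge1$,
$$\|k_t\|_p^p\le\cosh(pq)^N\le\exp(p^2Nq^2/2)\to1\qquad(N\to\infty).\tag{8}$$
In particular, $\|k_t-1\|_2\to0$. The joint density $H_N$ of $(Z_t,Y_t)$ is at most $k_t/\min\nu$, so it is bounded in every $L^p$.

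Take arbitrary starting states $(z_N,y_N)$, and define $s_N\in[0,T]$ by
$$\max(|\bar z_N|,\sqrt N)=N^{1/2+s_N/(2T)}.$$
Every subsequence has a further subsequence along which $y_N=y$ is constant and $s_N\to s$. We work along the latter.

The variable $\bar Z_u$ has mean $\bar z_NN^{-u/(2T)}$ and variance at most $N$. By Chebyshev's inequality, $\mathbb P(Z_u\in G)$ tends to $0$ for $u<s$ and to $1$ for $u>s$. Thus
$$\mathbb E\int_0^t|1_G(Z_u)-1_{u>s}|\,du\to0.$$
Given the path of $Z$, the TV distance between the law of $Y_t$ and $\xi_t^{y,s}$ is at most a constant times this integral. This follows by coupling the jumps, since $J$ does not depend on $N$.

Together with (8), this gives $\|H_N-\xi_t^{y,s}/\nu\|_1\to0$. The function $\varphi$ is continuous and of polynomial growth, so the $L^p$ bounds give
$$D_\varphi(H_N)\to\nu[\varphi(\xi_t^{y,s}/\nu)].$$

Applying this to worst-case starting states proves the upper bound for large $N$. For the lower bound, start at $((1,\dots,1),*)$, where $s=T$. From this state $\mathbb P(Z_{T-\eta}\in G)\to0$, whereas $\mathrm{unif}(G)\to1$. This also proves the TV claim. ∎

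**Proposition 12.** Let $f,g\in\mathcal F$, $\varepsilon\ge0$, $x_n\to\infty$ and $0<m_n\to0$. Put $y_n=x_nm_n^{-\varepsilon}$. Assume that $\ell_f(x_n)$ and $\ell_g(x_n)$ are at most $m_n^{-O(1)}$.

Then there is $T_0\ge1$ such that, for every $T\ge T_0$, some sequence of chains satisfies the following for $\varphi\in\{f,g\}$:

- **(P1)** $d_\varphi(t)\to M_\varphi$ for $t<T$;
- **(P2)** $d_\varphi(t)\le Cm_n\ell_\varphi(y_n)+o(1)$ for $t>T$;
- **(P3)** $d_\varphi(T+\frac14)\ge\frac12m_n\ell_\varphi(x_n)-o(1)$;
- **(P4)** $d_\varphi(T+T_0)\to0$.

If $\varepsilon>0$, the chains are reversible.

*Proof.* Take $n$ large, drop the index, and put $a=m/(2x)$. We define a chain $Q$ on $\{0,\dots,k\}$ and a law $\omega$ on $A=\{1,\dots,k\}$. Each $i\in A$ jumps to $i-1$ at rate $2k$. The remaining data depend on $\varepsilon$.

- If $\varepsilon>0$, take $k=\lfloor\varepsilon\log_2(1/m)\rfloor$, and let $i\to i+1$ at rate $k$ for $1\le i<k$. Put $\pi(i)=a2^{-i}$ on $A$, and choose the rate of $0\to1$ by detailed balance. This chain is reversible. Let $\omega=\delta_k$.
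- If $\varepsilon=0$, take $k=\lfloor\log_2(1/m)\rfloor$, and let $0\to k$ at rate $2a/(1-a)$. Then $\pi(i)=a/k$ on $A$. Let $\omega$ be uniform on $A$.

In both cases,
$$\pi(A)\le a,\qquad\min\pi\ge a2^{-k},\qquad\omega/\pi\le2y/m,\qquad\omega Q_{1/4}(A)\ge\tfrac12.\tag{9}$$
Only the last inequality needs proof. If $\varepsilon>0$, reaching $0$ takes at least $k$ downward jumps, and the expected number by time $1/4$ is at most $k/2$. If $\varepsilon=0$, then $\omega Q_t\le\pi/a$ for all $t$, so mass leaves $A$ at rate at most $2k\,\pi(1)/a=2$.

Next we bound the mixing time of $Q$. The function $v(i)=(3/2)^i$ satisfies $Lv\le-kv/6$ on $A$. From any state, the probability of avoiding $0$ until time $6$ is therefore at most $(3/(2e))^k$. Also $Q_t(0,A)\le\pi(A)/\pi(0)\le m$ for all $t$. So there is $c>0$, independent of $n$, with $Q_6(i,0)\ge1-m^c$ for all $i$. Doeblin's coupling gives $d^Q_{\rm TV}(6j)\le m^{cj}$ for every integer $j\ge1$.

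By (1), (9) and the hypothesis, $\ell_\varphi(1/\min\pi)\le m^{-O(1)}$. Lemma 5(b) now gives a constant $T_0\ge1$ with
$$d_\varphi^Q(T_0)\to0.\tag{10}$$

Let $\mu=(1-m)\pi+m\omega$. At all times, $\mu Q_t$ has density at most $1+2y$ and TV distance at most $m$. By Lemma 5(b) and (1),
$$D_\varphi(\mu Q_t)\le Cm\,\ell_\varphi(y).\tag{11}$$
By (9), $\mu Q_{1/4}$ gives $A$ mass at least $m/2$, so its average density on $A$ is at least $x$. Jensen's inequality on $A$ gives
$$D_\varphi(\mu Q_{1/4})\ge\frac m2\,\frac{\varphi(x)}x=\frac m2\,\ell_\varphi(x)-m.\tag{12}$$

Apply Lemma 11 with $\eta=1/n$ and the times $T+1/n$, $T+1/4$ and $T+T_0$. Lemma 5(d) gives (P1). Monotonicity, (10) and (11) give (P2). Finally, (12) gives (P3), and (10) gives (P4). ∎

We also use two operations, both of which preserve reversibility.

**Refreshing.** This is Pak's perturbation. Replace $L$ by $L+r(\Pi-I)$, and mark the new quantities with primes. Then $h_t'=1-e^{-rt}+e^{-rt}h_t$. Convexity and data processing give
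$$d'_\varphi(t)\le e^{-rt}d_\varphi(t),\qquad d'_\varphi(t+s)\le e^{-rs}d'_\varphi(t).\tag{13}$$
Since $h_t'\ge e^{-rt}h_t$, (1) and Lemma 5(a) give
$$d'_\varphi(t)+2\ge\kappa^{-1}e^{-(1+\kappa)rt}\big(d_\varphi(t)-\varphi(0)\big).\tag{14}$$
These inequalities also hold when $L=0$.

We use refreshing to create cutoff. Suppose $r_n\to\infty$ and $d_f'(\rho)\to\infty$ for a fixed $\rho>0$. For large $n$, define $\tau_n\ge\rho$ by $d'_f(\tau_n)=1$. The second inequality of (13) then gives $f$-cutoff at $\tau_n$.

**Products.** For independent chains $X$ and $Y$, data processing gives
$$d_\varphi^{X\times Y}\ge\max(d_\varphi^X,d_\varphi^Y).\tag{15}$$
If $X$ is fixed, then for any chains $Y_k$ and times $t_k$,
$$d_\varphi^{Y_k}(t_k)\to0\quad\Longrightarrow\quad d_\varphi^{X\times Y_k}(t_k)-d_\varphi^X(t_k)\to0.\tag{16}$$
To see this, note that all densities of $X$ are bounded by some $B$. For every $\eta>0$,
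$$|\varphi(uv)-\varphi(u)|\le\eta+C_{B,\eta}\,\varphi(v)\qquad(0\le u\le B,\ v\ge0).$$
For $v$ near $1$, this is uniform continuity. For other $v$, $\varphi(v)$ is bounded away from $0$ and doubling applies. Integrating proves (16).

## 5. The negative results

### Completion of Theorem 1

The implication (2)⇒(3) is trivial. We show that (3) fails when $f$ is not steep.

Suppose first that $f$ is superlinear. Choose $\delta>0$ and $x_n\to\infty$ with $\ell_f(x_n\ell_f(x_n)^\delta)=O(\ell_f(x_n))$. Apply Proposition 12 with $g=f$, $\varepsilon=\delta$ and $m_n=1/\ell_f(x_n)$. By (P2) and (P3), there is an $f$-plateau. By (P4) and Lemma 7(b), $\lambda_n\to\infty$. By (P1), $\liminf t_f(\eta)\ge T$ for all $\eta$. So (3) fails.

For linear $f$, we use Pak's example. Take a reversible sequence with TV cutoff at time $1$, such as rescaled hypercubes, and refresh it at rate $1$. Then $d_{\rm TV}(t)\to e^{-t}$ for $t<1$. There is no TV cutoff, hence no $f$-cutoff. Lemma 7(b) still gives $\lambda_n\to\infty$. Moreover, $d_{\rm TV}(s_n)\to1$ whenever $s_n\to0$. By Lemma 5(d), $\liminf t_f(\eta)>0$ for every $\eta<M_f$. So (3) fails again. ∎

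### Completion of Theorems 2 and 3

In Theorem 2, (1)⇒(2) is trivial. We prove (2)⇒(3) together with the "only if" part of Theorem 3. For Theorem 2, assume that (A) and (B) both fail. For Theorem 3, assume $\ell_f\not\asymp\ell_g$. We construct a sequence with $f$-cutoff and a $g$-plateau, which is reversible in the setting of Theorem 2.

**Case 1: $\log\ell_f/\log\ell_g$ is unbounded.** By (1), this ratio tends to infinity along some integers $N_n\to\infty$. Let $Y_n$ have generator $r_n(\Pi-I)$ on $N_n$ points, where $\pi$ is uniform and
$$r_n=\sqrt{\log\ell_f(N_n)\,\log\ell_g(N_n)}.$$
A point mass has $\varphi$-divergence $\ell_\varphi(N_n)+O(1)$. By (13) and (14) with $L=0$, we have $d_g(t)\to0$ and $d_f(t)\to\infty$ for every fixed $t>0$. Hence $Y_n$ has $f$-cutoff at times $\tau_n\to\infty$.

Let $X$ be a fixed symmetric two-state chain. By (15) and (16), $X\times Y_n$ has $f$-cutoff at $\tau_n$. Its $g$-distance at each fixed $t>0$ tends to $d_g^X(t)\in(0,M_g)$. This is a $g$-plateau.

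**Setup for the remaining cases.** We may now assume $\ell_f\le\ell_g^{\,j}$ for some $j$. Then $g$ is superlinear, since otherwise $\ell_f\asymp\ell_g$ and (B) holds.

In the setting of Theorem 2, $g$ is not steep, because (A) fails. So there are $\delta'>0$ and $x_n'\to\infty$ with
$$\ell_g(\sigma_{\delta'}(x_n'))=O(\ell_g(x_n')).\tag{17}$$
Also, (B1) or (B2) fails for some $\delta>0$.

In the setting of Theorem 3, both statements hold with $\delta=\delta'=0$. Indeed, (17) is then trivial, and (B1) and (B2) together say that $\ell_f\asymp\ell_g$.

The constructions below cover both settings, and are reversible when $\delta,\delta'>0$. In each use of Proposition 12, its growth hypothesis follows from $\ell_f\le\ell_g^{\,j}$.

**Case 2: (B2) fails.** There are $x_n\to\infty$ with
$$\ell_g(\sigma_\delta(x_n))=O(\ell_g(x_n)),\qquad\ell_f(\sigma_\delta(x_n))=o(\ell_g(x_n)).$$
Apply Proposition 12 with $m_n=1/\ell_g(x_n)$ and $\varepsilon=\delta$, so that $y_n=\sigma_\delta(x_n)$. By (P1) and (P2), there is $f$-cutoff at $T$. By (P2) and (P3), there is a $g$-plateau between $T+\frac18$ and $T+\frac14$.

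**Case 3: (B1) fails.** We build one sequence with $f$-cutoff and another with a $g$-plateau, and take their product.

Choose $x_n\to\infty$ with $\ell_f(x_n)/\ell_g(\sigma_\delta(x_n))\to\infty$. With $\kappa$ as in (1) for $g$, put
$$m_n=\frac1{\ell_g(\sigma_\delta(x_n))},\qquad\varepsilon=\frac{\delta}{1+\kappa\delta}.$$
By (1), $1/m_n\le\kappa\,\ell_g(x_n)^{1+\kappa\delta}$. Hence $y_n=O(\sigma_\delta(x_n))$ and $m_n\ell_g(y_n)=O(1)$. Proposition 12 gives chains with $d_g(T+\frac18)=O(1)$ and $d_f(T+\frac14)\to\infty$.

Rescale time so that these two times become $1$ and $\rho>1$. Then refresh at a rate tending to infinity slowly enough. By (13) and (14), the resulting chains $Y_k$ satisfy $d_g^{Y_k}(1)\to0$ and $d_f^{Y_k}(\rho)\to\infty$. So they have $f$-cutoff at times $\tau_k\ge\rho$.

Apply Proposition 12 again, now to the points $x_n'$ of (17), with $m_n=1/\ell_g(x_n')$ and $\varepsilon=\delta'$. Choose the new $T$ so large that $T+T_0\le\rho\,(T+\frac18)$, and rescale time so that $T+\frac18$ becomes $1$. This gives chains $X_n$ and a constant $b>1$ with
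$$d_g^{X_n}(1)=O(1),\qquad\liminf d_g^{X_n}(b)>0,\qquad d_f^{X_n}(\rho)\to0.$$

By (16), we can choose $k(n)\ge n$ so large that $X_n\times Y_{k(n)}$ satisfies
$$d_g(1)\le d_g^{X_n}(1)+1,\qquad d_f\big((1+\tfrac1n)\tau_{k(n)}\big)\le d_f^{X_n}(\rho)+\tfrac1n .$$
Together with (15), these bounds give $f$-cutoff at $\tau_{k(n)}$ and a $g$-plateau between $1$ and $b$. ∎

## 6. Proof of Corollary 4

We first show that **if $f\Rightarrow g$ and $g$ is not steep, then $f$ is not steep.** Here (B) must hold. If $g$ is linear, (B1) makes $f$ linear.

Otherwise, choose $\delta>0$ and $x_n\to\infty$ such that $\ell_g\asymp v_n:=\ell_g(x_n)$ on $[x_n,x_nv_n^\delta]$. Put $z_n=x_nv_n^{\delta/4}$ and $z_n'=x_nv_n^{\delta/2}$. With exponent $\delta/4$, (B2) gives $v_n=O(\ell_f(z_n))$, and (B1) gives $\ell_f(z_n')=O(v_n)$. So $\ell_f\asymp v_n$ on $[z_n,z_n']$. For large $n$ this interval contains $z_n\ell_f(z_n)^{\delta/8}$. Hence $f$ is not steep.

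(a) Suppose $f$ and $g$ have the same type. By the observation above, either both are steep or neither is. Theorem 2 then gives the first or the second alternative, respectively.

Conversely, the first alternative gives (A) in both directions. Under the second, $\ell_f\le\ell_g^{\,j}$ for some $j$, and
$$\ell_g(x)\le C\ell_f\big(x\,\ell_f(x)^{\delta/j}\big)\le C\ell_f(\sigma_\delta(x)).$$
This gives (B2) for $(f,g)$. The other direction is symmetric.

(b) If $\ell_g(x\ell_g(x))=O(\ell_g(x))$, then $g$ is not steep, and (B) with $\delta=1$ forces $\ell_f\asymp\ell_g$. For such $g$,
$$f\Rightarrow g\quad\text{if and only if}\quad\ell_f\asymp\ell_g.\tag{18}$$
This applies to TV and to KL.

The function $g(x)=(x-1)^2$ is steep, with $\ell_g(x)\asymp x$. By the observation above and Theorem 2, $f$ has the same type as $g$ exactly when $f$ is steep and $\log\ell_f\asymp\log x$. Since (1) always gives $\log\ell_f=O(\log x)$, this is the stated condition.

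(c) Such functions exist. Take $f_\beta(x)=1-x$ for $x\le1$, and $f_\beta(x)=\int_1^x\exp((\log v)^\beta)\,dv$ for $x\ge1$. With $u=\log x$, the logarithm of the ratio defining steepness is
$$(u+\delta u^\beta)^\beta-u^\beta+O(1)=(1+o(1))\,\delta\beta\,u^{2\beta-1}+O(1).$$
For $\beta>1/2$ this diverges, so $f_\beta$ is steep. Theorem 2 then gives $f_\alpha\Rightarrow f_\beta$ exactly when $\alpha\le\beta$. For $\beta\le1/2$ it is bounded, and (18) applies.

(d) Let $f$ be steep and put $\phi(u)=\log\ell_f(e^u)$. Define $u_0=1$ and $u_{i+1}=u_i+\phi(u_i)$. Then $u_i\to\infty$, and steepness gives $\phi(u_{i+1})-\phi(u_i)\to\infty$. Therefore
$$\frac{\phi(u_{i+1})^2-\phi(u_i)^2}{u_{i+1}-u_i}\ge2\big(\phi(u_{i+1})-\phi(u_i)\big)\to\infty .$$
Summing gives $\phi(u_i)^2/u_i\to\infty$. By (1), $u_{i+1}=O(u_i)$. Since $\phi$ is nondecreasing, $\phi(u)^2/u\to\infty$. ∎
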